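\documentclass[11pt,oneside,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\subsection}{\refstepcounter{subsection}%
\par\bigskip\noindent\textbf{\upshape\thesubsection. }}
\renewcommand{\subsubsection}{\refstepcounter{subsubsection}%
\par\medskip\noindent\textbf{\upshape\thesubsubsection. }}
\newcommand{\Wo}{\mathring W}

\title{\begin{flushleft}\normalsize UDC~517.984\end{flushleft}
A short proof of the eigenvalue asymptotics for the Sturm--Liouville
problem with a discrete self-similar weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Vladimirov and Sheipak on the
eigenvalues of the problem
\begin{gather*}
  -y''-\lambda\rho y=0,\\
  y(0)=y(1)=0,
\end{gather*}
whose weight, possibly of variable sign, is the derivative of a
self-similar function \(P\in L_2[0,1]\) of zero spectral order. The proof
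applies the minimax principle to two explicit subspaces and gives the
asymptotic formulas with a bounded remainder.
\end{abstract}

\section{Introduction}
\subsection
This note concerns the boundary value problem
\begin{gather}\label{eq:equation}
  -y''-\lambda\rho y=0,\\ \label{eq:boundary}
  y(0)=y(1)=0,
\end{gather}
in which \(\rho=P'\) in the sense of distributions and \(P\in L_2[0,1]\) is
self-similar of zero spectral order. Vladimirov and Sheipak \cite{DW}
showed that its eigenvalues split into finitely many asymptotically
geometric progressions. Their theorem has three parts. We prove all three,
under the original hypotheses, as statements \ref{main:pos},
\ref{main:neg} and \ref{main:alt}.

\subsection
Weights of positive spectral order are treated by renewal theory
\cite{SV}, \cite{SF}. For order zero, the proof in \cite{DW} separates a
rescaled copy of the problem from a finite-dimensional block. It computes
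the inertia index of the pencil through a Schur complement, estimates the
inverse of the block, and then follows the jumps of the counting function.
The extensions to equations of higher order in \cite{HO} and \cite{NS} use
the same Schur complement.

The closest earlier argument is that of \cite[\S\,4, statement~1.1]{HO}.
There the Schur complement gives a bound for the difference between the
large eigenvalues of the problem and those of its inner block, and an
infinite product finishes the proof. For second-order equations that bound
already implies a bounded remainder, although only the factor \(1+o(1)\)
is stated.

The rescaling, the use of tent functions, and the plan of comparing the
spectrum with its own dilation all come from \cite{DW} and \cite{HO}. Our
contribution is the proof of the comparison, statement~\ref{st:compare}.
We clamp the string at finitely many point masses, and obtain both sides
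of the estimate from the minimax principle and the classical
identity~\eqref{eq:identity}, which underlies Bergstr\"om's inequality.
Inertia indices, Schur complements, resolvent estimates and counting
functions are not needed. The comparison holds from the first eigenvalue
on, with an explicit constant.

\subsection
We keep the notation of \cite{DW}. Let \(n\geqslant2\), let
\(0=\alpha_0<\alpha_1<\dots<\alpha_n=1\), and put
\(a_k=\alpha_k-\alpha_{k-1}\). The real function \(P\in L_2[0,1]\) is
determined by
\begin{equation}\label{eq:selfsim}
  P(\alpha_{k-1}+a_kt)=\beta_k+d_kP(t)
  \qquad\text{for a.e. }t\in(0,1),\quad k=1,\dots,n.
\end{equation}
Here \(\beta_k,d_k\in\mathbb R\), exactly one number \(d_m\) among the
\(d_k\) is nonzero, and \(a_md_m^2<1\). Hence \(q=a_md_m\) satisfies
\(0<|q|<1\). For \(k=1,\dots,n-1\) put
\[
  \zeta_k=\begin{cases}
    \beta_m-\beta_{m-1}+d_m\beta_1&\text{if }k=m-1,\\
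    \beta_{m+1}-\beta_m-d_m\beta_n&\text{if }k=m,\\
    \beta_{k+1}-\beta_k&\text{otherwise,}
  \end{cases}
\]
and let \(\mathrm Z_+\) and \(\mathrm Z_-\) count the positive and the
negative \(\zeta_k\). All three parts of the theorem assume that
\(\mathrm Z_++\mathrm Z_-=n-1\), that is, that no \(\zeta_k\) vanishes.
We assume this throughout, and set
\[
  h=\min_k a_k^2,\qquad c=\frac{2}{h\,\min_k|\zeta_k|}.
\]

\subsection
Let \(\mathfrak H=\Wo_2^1[0,1]\), with
\(\langle y,z\rangle=\int_0^1y'\overline{z'}\,dx\). Define an operator
\(K\) on \(\mathfrak H\) and its quadratic form by
\[
  \langle Ky,z\rangle=-\int_0^1P\cdot(y\overline z)'\,dx,
  \qquad \rho[y]=\langle Ky,y\rangle .
\]
We have \(K=R+R^*\), where
\(\langle Ry,z\rangle=-\int_0^1Py\overline{z'}\,dx\). Since
\(\|Ry\|\leqslant\|P\|_{L_2}\max|y|\) and \(\mathfrak H\) embeds compactly
in \(C[0,1]\), the operator \(K\) is compact and self-adjoint. Problem
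\eqref{eq:equation},~\eqref{eq:boundary} means \(y=\lambda Ky\); the pencil
\(1-\lambda K\) is the one written \(J^+T_\rho(\lambda)\) in \cite{DW}.

For a compact self-adjoint operator \(A\), let
\(\lambda_1(A)\leqslant\lambda_2(A)\leqslant\dots\) be the reciprocals of
its positive eigenvalues, repeated according to multiplicity. Put
\(\lambda_j(A)=+\infty\) if there are fewer than \(j\) of them, and put
\(\lambda_{-j}(A)=-\lambda_j(-A)\). The eigenvalues of
\eqref{eq:equation},~\eqref{eq:boundary} are the finite ones among the
numbers \(\lambda_{\pm j}=\lambda_{\pm j}(K)\).\footnote{They are simple,
so our numbering agrees with that of \cite{DW}. Indeed, an eigenfunction
\(y\) and its quasi-derivative \(w=y'+\lambda Py\) solve the linear system
\(y'=w-\lambda Py\), \(w'=\lambda P(w-\lambda Py)\) with integrable
coefficients, so \(y(0)=0\) determines \(y\) up to a factor. Simplicity
plays no part in the proof.} By compactness, \(\lambda_j\to+\infty\).

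We use the Courant--Fischer minimax principle (see \cite[Ch.~9]{BS}) in
the following form. For \(j\geqslant1\) and \(0<t<\infty\):
\begin{itemize}
\item[(a)] \(\lambda_j(A)\leqslant t\) if and only if
\(\langle Ay,y\rangle\geqslant\|y\|^2/t\) on some subspace of
dimension~\(j\);
\item[(b)] \(\lambda_j(A)\geqslant t\) if and only if
\(\langle Ay,y\rangle\leqslant\|y\|^2/t\) on some subspace of codimension
at most \(j-1\).
\end{itemize}

\section{Auxiliary notions and statements}
\subsection
The string clamped at \(\alpha_1,\dots,\alpha_{n-1}\) is described by the
subspace
\[
  \mathfrak H_0=\{y\in\mathfrak H\mid y(\alpha_1)=\dots=y(\alpha_{n-1})=0\}
\]
and by the operator \(K_0\) on \(\mathfrak H_0\) whose quadratic form is the
restriction of \(\rho\).

\subsubsection\label{st:scale}
{\itshape The operators \(K_0\) and \(qK\) have the same nonzero
eigenvalues, with the same multiplicities.}

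\begin{proof}
The space \(\mathfrak H_0\) is the orthogonal sum of the spaces
\(\Wo_2^1[\alpha_{k-1},\alpha_k]\). The map
\([Uy](t)=a_m^{-1/2}\,y(\alpha_{m-1}+a_mt)\) takes the \(m\)-th summand
unitarily onto \(\mathfrak H\) and annihilates the others. For
\(y\in\mathfrak H_0\), the integral of \((|y|^2)'\) over each
\([\alpha_{k-1},\alpha_k]\) is zero. So the constants \(\beta_k\) in
\eqref{eq:selfsim} contribute nothing to \(\rho[y]\), and
\[
  \rho[y]=-d_m\int_0^1P(t)\,\frac{d}{dt}|y(\alpha_{m-1}+a_mt)|^2\,dt
  =q\,\rho[Uy].
\]
Thus \(K_0\) is unitarily equivalent to \(qK\oplus0\).
\end{proof}

\subsection
For \(k=1,\dots,n-1\) take the tent function
\[
  e_k(x)=\max\{0,\,1-|x-\alpha_k|/h_k\},\qquad
  h_k=\frac{2}{c\,|\zeta_k|}\leqslant h.
\]
Let \(\mathfrak F_\pm\) be the span of those \(e_k\) for which
\(\pm\zeta_k>0\).

\subsubsection\label{st:split}
{\itshape We have
\(\mathfrak H=\mathfrak H_0\dotplus\mathfrak F_+\dotplus\mathfrak F_-\),
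\(\dim\mathfrak F_\pm=\mathrm Z_\pm\), and
\begin{equation}\label{eq:split}
  \rho[y+f]=\rho[y]\pm\frac{\|f\|^2}{c}
  \qquad(y\in\mathfrak H_0,\ f\in\mathfrak F_\pm).
\end{equation}
}

\begin{proof}
Since \(h\leqslant\frac12\min_k a_k\), the intervals
\((\alpha_k-h,\alpha_k+h)\) are disjoint and lie in \((0,1)\). Hence the
\(e_k\) are orthogonal in \(\mathfrak H\) and
\(e_k(\alpha_i)=\delta_{ik}\). This gives the decomposition and the
dimensions. Also \(\|e_k\|^2=2/h_k=c\,|\zeta_k|\).

By \eqref{eq:selfsim}, \(P=\beta_k\) on \((\alpha_{k-1},\alpha_k)\) for
\(k\neq m\). By \eqref{eq:selfsim} again, \(P=\beta_m+d_m\beta_1\) on
\((\alpha_{m-1},\alpha_{m-1}+a_ma_1)\) if \(m>1\), and
\(P=\beta_m+d_m\beta_n\) on \((\alpha_m-a_ma_n,\alpha_m)\) if \(m<n\).
So \(P\) is constant on each half of \((\alpha_k-h,\alpha_k+h)\) and jumps
by \(\zeta_k\) at \(\alpha_k\). It follows that
\(\langle Ku,e_k\rangle=\zeta_k\,u(\alpha_k)\) for all \(u\in\mathfrak H\).
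For \(y\in\mathfrak H_0\) and \(f=\sum t_ke_k\in\mathfrak F_\pm\) we get
\(\langle Ky,f\rangle=0\) and
\(\rho[f]=\sum\zeta_k|t_k|^2=\pm\|f\|^2/c\).
\end{proof}

\subsection
The central step says that releasing the clamps adds \(\mathrm Z_+\)
positive and \(\mathrm Z_-\) negative eigenvalues, and moves the others by
at most \(c\).

\subsubsection\label{st:compare}
{\itshape The numbers \(\lambda_{\pm l}\) with
\(1\leqslant l\leqslant\mathrm Z_\pm\) are finite. If \(j\geqslant1\) and
\(\lambda_{\pm j}(K_0)\) is finite, then so is
\(\lambda_{\pm(j+\mathrm Z_\pm)}\), and
\[
  \bigl|\lambda_{\pm(j+\mathrm Z_\pm)}-\lambda_{\pm j}(K_0)\bigr|
  \leqslant c.
\]
}

\begin{proof}
Replacing \(P\) by \(-P\) changes the signs of \(K\) and \(K_0\),
interchanges \(\mathrm Z_+\) and \(\mathrm Z_-\), and preserves \(c\). So
it is enough to treat positive eigenvalues. The first claim follows from
(a), because \(\rho[f]=\|f\|^2/c\) on \(\mathfrak F_+\).

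Put \(\nu=\lambda_j(K_0)\). Expanding the squares shows that, whenever the
denominators are nonzero,
\begin{equation}\label{eq:identity}
  \frac{\|y\|^2}{\nu}\pm\frac{\|f\|^2}{c}-\frac{\|y+f\|^2}{\nu\pm c}
  =\pm\frac{\|cy\mp\nu f\|^2}{\nu c\,(\nu\pm c)}.
\end{equation}

By (a), \(\rho[y]\geqslant\|y\|^2/\nu\) on a subspace
\(\mathfrak M\subseteq\mathfrak H_0\) of dimension \(j\). For
\(y\in\mathfrak M\) and \(f\in\mathfrak F_+\), formulas \eqref{eq:split}
and \eqref{eq:identity} give
\[
  \rho[y+f]\geqslant\frac{\|y\|^2}{\nu}+\frac{\|f\|^2}{c}
  \geqslant\frac{\|y+f\|^2}{\nu+c}.
\]
The subspace \(\mathfrak M\dotplus\mathfrak F_+\) has dimension
\(j+\mathrm Z_+\), so \(\lambda_{j+\mathrm Z_+}\leqslant\nu+c\) by (a).

The bound \(\lambda_{j+\mathrm Z_+}\geqslant\nu-c\) is trivial if
\(\nu\leqslant c\), so let \(\nu>c\). By (b),
\(\rho[y]\leqslant\|y\|^2/\nu\) on a subspace \(\mathfrak N\) of
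codimension at most \(j-1\) in \(\mathfrak H_0\). For \(y\in\mathfrak N\)
and \(f\in\mathfrak F_-\), the same two formulas give
\[
  \rho[y+f]\leqslant\frac{\|y\|^2}{\nu}-\frac{\|f\|^2}{c}
  \leqslant\frac{\|y+f\|^2}{\nu-c}.
\]
The subspace \(\mathfrak N\dotplus\mathfrak F_-\) has codimension at most
\(j-1+\mathrm Z_+\) in \(\mathfrak H\), so
\(\lambda_{j+\mathrm Z_+}\geqslant\nu-c\) by (b).
\end{proof}

\subsection
It remains to sum a geometric series.

\subsubsection\label{st:sum}
{\itshape Let \(0<r<1\). If a real sequence satisfies \(x_k\to+\infty\) and
\(x_{k+1}=r^{-1}x_k+O(1)\), then \(x_k=\mu r^{-k}+O(1)\) for some
\(\mu>0\).}

\begin{proof}
Since \(r^{k+1}x_{k+1}-r^kx_k=O(r^k)\), the sequence \(r^kx_k\) has a limit
\(\mu\), and \(r^kx_k=\mu+O(r^k)\). If \(\mu\leqslant0\), then \(x_k\) would
be bounded above.
\end{proof}

\section{Main results}
\subsection
Statements \ref{st:scale} and \ref{st:compare} together give, for
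\(j\geqslant1\),
\begin{align}\label{eq:plus}
  \bigl|\lambda_{\pm(j+\mathrm Z_\pm)}-q^{-1}\lambda_{\pm j}\bigr|
  &\leqslant c\qquad\text{if }d_m>0,\\ \label{eq:minus}
  \bigl|\lambda_{\pm(j+\mathrm Z_\pm)}-q^{-1}\lambda_{\mp j}\bigr|
  &\leqslant c\qquad\text{if }d_m<0.
\end{align}
Each inequality holds whenever its second eigenvalue is finite, and the
first is then finite too.

In the three statements below \(k\to\infty\). The leading terms tend to
infinity, so the remainder \(O(1)\) implies the factor \(1+o(1)\) asserted
in \cite{DW}.

\subsubsection\label{main:pos}
{\itshape Suppose that \(d_m>0\), \(\mathrm Z_+>0\) and
\(\mathrm Z_++\mathrm Z_-=n-1\). Then problem
\eqref{eq:equation},~\eqref{eq:boundary} has infinitely many positive
eigenvalues, and for each \(l=1,\dots,\mathrm Z_+\) there is \(\mu_l>0\)
such that
\[
  \lambda_{l+k\mathrm Z_+}=\mu_l\,(a_md_m)^{-k}+O(1).
\]
}

\begin{proof}
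Put \(x_k=\lambda_{l+k\mathrm Z_+}\). The number \(x_0\) is finite by
\ref{st:compare}. By \eqref{eq:plus}, all \(x_k\) are finite and
\(|x_{k+1}-q^{-1}x_k|\leqslant c\). Apply \ref{st:sum} with \(r=q\).
\end{proof}

\subsubsection\label{main:neg}
{\itshape Suppose that \(d_m>0\), \(\mathrm Z_->0\) and
\(\mathrm Z_++\mathrm Z_-=n-1\). Then problem
\eqref{eq:equation},~\eqref{eq:boundary} has infinitely many negative
eigenvalues, and for each \(l=1,\dots,\mathrm Z_-\) there is \(\mu_l>0\)
such that
\[
  \lambda_{-(l+k\mathrm Z_-)}=-\mu_l\,(a_md_m)^{-k}+O(1).
\]
}

\begin{proof}
This is \ref{main:pos} for the function \(-P\).
\end{proof}

\subsubsection\label{main:alt}
{\itshape Suppose that \(d_m<0\) and \(\mathrm Z_++\mathrm Z_-=n-1\). Then
problem \eqref{eq:equation},~\eqref{eq:boundary} has infinitely many
eigenvalues of each sign, and for each \(l=1,\dots,n-1\) there is
\(\mu_l>0\) such that
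\begin{align*}
  \lambda_{l+k(n-1)}&=\mu_l\,(a_m|d_m|)^{-2k}+O(1),\\
  \lambda_{-(l+\mathrm Z_-+k(n-1))}&=-\mu_l\,(a_m|d_m|)^{-2k-1}+O(1).
\end{align*}
}

\begin{proof}
At least one of \(\lambda_1\), \(\lambda_{-1}\) is finite by
\ref{st:compare}. Starting from it, apply \eqref{eq:minus} repeatedly. Each
step changes the sign of the index, and every two steps increase its
absolute value by \(n-1\). Hence all \(\lambda_{\pm j}\) are finite. Two
applications of \eqref{eq:minus} also give
\[
  \lambda_{j+n-1}=q^{-1}\lambda_{-(j+\mathrm Z_-)}+O(1)
  =q^{-2}\lambda_j+O(1).
\]
The first formula now follows from \ref{st:sum} with \(r=q^2\) and
\(x_k=\lambda_{l+k(n-1)}\). The second follows from the first, because
\(\lambda_{-(j+\mathrm Z_-)}=-|q|^{-1}\lambda_j+O(1)\).
\end{proof}

\section{Examples}
\subsection
We compare \eqref{eq:plus} and \eqref{eq:minus} with the eigenvalues
computed in \cite[Tables~1--3]{DW}. In all of these examples \(n=m=3\) and
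\(a_1=a_2=a_3=1/3\), so \(h=1/9\).

For \(d_3=1/2\) and \((\beta_1,\beta_2,\beta_3)=(0,2/3,1)\) we have
\(q=1/6\), \(\mathrm Z_+=2\) and \(c=54\). The tabulated values give
\(\lambda_3-6\lambda_1\approx19.8\) and \(\lambda_4-6\lambda_2\approx6.6\),
in agreement with \eqref{eq:plus}. Summing \eqref{eq:plus} as in
\ref{st:sum} yields the explicit error bound
\[
  |\mu_l-q^k\lambda_{l+k\mathrm Z_+}|\leqslant\frac{c\,q^{k+1}}{1-q}
  \qquad(k\geqslant0).
\]
With the tabulated values for \(k=3\), it gives \(\mu_1=8.23\pm0.06\) and
\(\mu_2=14.76\pm0.06\).

\subsection
For \((\beta_1,\beta_2,\beta_3)=(0,-1,0)\) we have
\(\mathrm Z_+=\mathrm Z_-=1\) and \(c=18\). If \(d_3=1/2\), the tables give
\(\lambda_{-2}-6\lambda_{-1}\approx4.5\), in agreement with
\eqref{eq:plus}. If \(d_3=-1/2\), they give
\(\lambda_{-2}+6\lambda_1\approx0.34\), in agreement with \eqref{eq:minus}.

\begin{thebibliography}{DW}
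\bibitem[DW]{DW} A.~A.~Vladimirov, I.~A.~Sheipak. \emph{Asymptotics of the
eigenvalues of the Sturm--Liouville problem with discrete self-similar
weight}// Math. Notes. --- 2010. --- V.~88, No.~5. --- P.~637--646.
References are to the 2007 text, arXiv:0709.0424.
\bibitem[HO]{HO} A.~A.~Vladimirov, I.~A.~Sheipak. \emph{Asymptotics of
eigenvalues of high-order differential operator with discrete self-similar
weight}// arXiv:1009.5335. --- 2010. See also St.~Petersburg Math.~J. ---
2013. --- V.~24, No.~2. --- P.~263--273.
\bibitem[NS]{NS} A.~I.~Nazarov, I.~A.~Sheipak. \emph{Degenerate
self-similar measures, spectral asymptotics and small deviations of
Gaussian processes}// arXiv:1009.1252. --- 2010.
\bibitem[SF]{SF} A.~A.~Vladimirov, I.~A.~Sheipak. \emph{Self-similar
functions in \(L_2[0,1]\) and the Sturm--Liouville problem with a singular
indefinite weight} (in Russian)// Mat. Sbornik. --- 2006. --- V.~197,
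No.~11. --- P.~13--30.
\bibitem[SV]{SV} M.~Solomyak, E.~Verbitsky. \emph{On a spectral problem
related to self-similar measures}// Bull. London Math. Soc. --- 1995. ---
V.~27, No.~3. --- P.~242--248.
\bibitem[BS]{BS} M.~Sh.~Birman, M.~Z.~Solomjak. \emph{Spectral theory of
self-adjoint operators in Hilbert space}. --- Dordrecht: Reidel, 1987.
\end{thebibliography}
\end{document}
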